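\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}
\newcommand{\Ex}{\mathbf E}\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\,\mathrm d}
\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Floquet eigenstate thermalisation and energy diffusion for driven Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $N\times N$ Wigner matrix under a slow, circularly polarised random drive heats to infinite temperature. Every Floquet eigenstate has an approximately semicircular energy distribution, and every initial state approaches this distribution in time average. We also derive the heat equation for the energy predicted by the Kubo formula, and thus identify the heating time as $\omega^{-2}$. The results hold for all driving frequencies $N^{-1/17}\le\omega\ll1$.
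\end{abstract}
\maketitle

\section{Introduction}

A chaotic quantum system with a time-periodic Hamiltonian $H(t)$ is expected to absorb energy from the drive until all states are equally likely. The spectral form of this prediction is the \emph{Floquet eigenstate thermalisation hypothesis} (Floquet ETH) \cite{DR,LDM,PCPA}, see also \cite[Section 4.9]{MIKU}. It asserts that every eigenvector of the one-period propagator looks like the infinite temperature state. In particular, it should be spread over the whole spectrum of $H(0)$ in proportion to the density of states. An older prediction describes the approach to this state: under slow driving the energy should \emph{diffuse}, at a rate given by the Kubo formula \cite{Ott,Wil,WA}.

Random matrices are the standard model for such driven systems, but even for them these predictions rest on numerics and formal expansions. The difficulty is that the same Hamiltonian acts again in every period, so no fresh randomness enters. At finite size the resulting interference is in fact expected to stop the diffusion eventually, an effect called \emph{dynamical localisation} \cite{WA,BSK,SBK}.

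Rigorous work on driven systems has mostly gone in the opposite direction, bounding the heating rate from above at high frequency \cite{MKS,ADHH}. For time-independent Wigner matrices ETH is a theorem \cite{CES1}, but it says nothing about the motion between energy shells. Quantum diffusion is known for random band matrices \cite{YY}, and a driven matrix can be rewritten as a band matrix. However, the blocks along this band are copies of the same few matrices, so the independence used in that theory is absent. We know of no earlier proof of either prediction for a periodically driven Wigner matrix.

In this paper we prove both for
\begin{equation}\label{model}
H(t)=\sqrt{1-\alpha^2}\,W_0+\alpha\bigl(\cos(\omega t)W_1+\sin(\omega t)W_2\bigr),
\end{equation}
where $W_0,W_1,W_2$ are independent Wigner matrices. With $\rho$ denoting the semicircle density, we show that all Floquet eigenvectors $u$ satisfy
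\[
\av{u,f(H(0))u}=\int f(x)\rho(x)\dd x+O(\omega^{1/5})
\]
for smooth $f$ (Theorem~\ref{thm:eth}). We also show that in the rescaled time $\tau=\omega^2t$ the energy density $P$ of a thermal initial state follows
\begin{equation}\label{heat}
\partial_\tau P=\partial_x\Bigl(D\rho\,\partial_x\frac P\rho\Bigr),\qquad D(x)=\pi\alpha^2\rho(x),
\end{equation}
where $D$ is the Kubo diffusion constant (Theorem~\ref{thm:diff}).

\subsection{The role of the scale $\omega^2$}
Cipolloni, Erd\H os and Schr\"oder \cite{CES2} found that each traceless observable in a chain of Wigner resolvents gains a factor $\sqrt\eta$, where $\eta$ is the spectral resolution. For long chains this is a bound in operator norm: a traceless observable has expectation of order $\sqrt\eta$ in \emph{every} state from an energy window of width $\eta$.

Our main estimate is a version of this principle for the Floquet Hamiltonian $K=H(t)-\ii\partial_t$. The observable is now the centred energy itself. It is almost conserved, so the gain sets in only below the heating rate $\omega^2$:
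\begin{equation}\label{rule}
\pm\Bigl(f(H)-\int f\rho\Bigr)\le C\Bigl(\frac{\sqrt\eta}{\omega}+\omega^{1/5}\Bigr)\Bigl(1+\frac{K^2}{\eta^2}\Bigr).
\end{equation}
This operator inequality controls all solutions of the Schr\"odinger equation at once.

\subsection{Strategy of the proof}
Following Howland \cite{How}, we view $K$ as an operator on a one-dimensional lattice of energies with spacing $\omega$. The inequality \eqref{rule} is equivalent to a spectral gap for a family of matrices that are linear in the $W_j$. By the comparison theorems of \cite{BBH,BH}, it then suffices to treat free semicircular variables. Strong convergence was used for quantum mixing on graphs in \cite{BLS}.

In the free model, $K$ factorises on Fock space. A weighted Schwarz inequality, as in Lehner's computation of free norms \cite{Leh}, then gives one inequality for each positive weight on the lattice. We choose the weight by solving the Poisson equation of a random walk in energy. Random walks built from Green functions play a similar role in quantum ergodicity on graphs \cite{AS}.

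The conductances of our walk come from a nonlinear Dyson equation, and they degenerate at the spectral edges. To exclude Floquet states trapped there, we must control this equation on its critical edge scale $\omega^{4/5}$. We do so with a coercivity estimate that needs no bootstrap. Like the stability theory of \cite{AEK}, it starts from the positivity contained in the imaginary part of the equation.

\subsection*{Notation and conventions}
We write $\av A=N^{-1}\operatorname{Tr}A$, $\rho(x)=\sqrt{(4-x^2)_+}/(2\pi)$ and $\av f_\rho=\int f\rho$. The Stieltjes transform of $\rho$ is $\msc$, extended to $\R$ from above. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\alpha$, on the test functions and on the constants in Definition~\ref{def}, but not on $N,\omega,\eta$. An event holds \emph{with very high probability} if its probability is at least $1-N^{-k}$ for every $k$ and all $N\ge N_0(k)$. Sequences on $\Z$ are identified with diagonal operators, and $(\nabla b)_n=b_{n+1}-b_n$, $(\Delta b)_n=b_{n+1}+b_{n-1}-2b_n$.

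\section{Main results}

\begin{definition}\label{def}
A Wigner matrix is an $N\times N$ Hermitian matrix with centred real or complex entries, independent up to symmetry, such that
\[
\sum_j\Ex|w_{ij}|^2=1,\qquad \Ex|w_{ij}|^2\ge \frac cN,\qquad \Ex|\sqrt Nw_{ij}|^q\le C_q\quad\text{for all }q.
\]
\end{definition}

Fix $0<\alpha<1/\sqrt2$, so that the drive in \eqref{model} is weaker than the static part. Let $T=2\pi/\omega$, and let $U(t,s)$ solve $\ii\partial_tU(t,s)=H(t)U(t,s)$ with $U(s,s)=I$. The energy at time $t$ is described by the observables
\[
A_f(t):=U(t,0)^*f(H(t))U(t,0).
\]

\begin{theorem}[Heating and Floquet ETH]\label{thm:eth}
Let $f\in C^\infty(\R)$ be real and let $N^{-1/17}\le\omega\le1$. With very high probability the following hold.
\begin{enumerate}
\item[(i)] For all $t_0\in\R$ and $L\ge\omega^{-2}$, in operator norm,
\begin{equation}\label{heating}
\Bigl\|\frac2L\int_0^L\sin^2\Bigl(\frac{\pi t}L\Bigr)A_f(t_0+t)\dd t-\av f_\rho\Bigr\|\lesssim\frac1{\sqrt{\omega^2L}}+\omega^{1/5}.
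\end{equation}
\item[(ii)] For every unit eigenvector $u$ of $U(T,0)$ and all $t\in\R$,
\[
|\av{u,A_f(t)u}-\av f_\rho|\lesssim\omega^{1/5}.
\]
\end{enumerate}
\end{theorem}

Let $\cL u=\pi\alpha^2\rho^{-1}(\rho^2u')'$. More precisely, $-\cL$ is the self-adjoint operator on $L^2(\rho)$ associated with the closure of the form $\pi\alpha^2\int\rho^2|u'|^2$ on $C_c^\infty(-2,2)$.

\begin{theorem}[Energy diffusion]\label{thm:diff}
Let $N\to\infty$ and $\omega\to0$ with $\omega\ge N^{-1/17}$. Then for all $f,g\in C^\infty(\R)$ and $\tau\ge0$,
\[
\av{g(H(0))A_f(\tau/\omega^2)}\longrightarrow\int g\,(e^{\tau\cL}f)\,\rho\dd x\qquad\text{in probability.}
\]
\end{theorem}

Thus an initial density matrix proportional to $g(H(0))$, such as a Gibbs state, has an energy distribution that evolves by \eqref{heat}.

\begin{remark}\leavevmode
\begin{enumerate}
\item[(a)] The time scale $\omega^{-2}$ and the first error term in \eqref{heating} are optimal. Indeed, let $\av f_\rho=0$ and $f\ne0$ in $L^2(\rho)$. By Lemma~\ref{lem:adia} below and periodicity, $\av{A_f(t)A_f(t')}=\av{A_f(0)A_f(t'-t)}+O(\omega^{1/5})$. So for fixed $\omega^2L\ge1$, Theorem~\ref{thm:diff} shows that the normalised trace of the square of the time average has a limit $\gtrsim(\omega^2L)^{-1}$.
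\item[(b)] For GUE matrices the law of $U(T,0)$ is unitarily invariant, so ETH for deterministic observables is automatic. The content of the hypothesis lies in observables that depend on $H$, such as the ones above.
\item[(c)] We do not reach the expected threshold for dynamical localisation. Comparing the heating rate $\omega^2$ with the quasi-energy spacing $\omega/N$ suggests that it is $\omega\sim1/N$. The exponent $1/17$ comes only from Proposition~\ref{prop:comp}. The circular polarisation is used to make the Dyson equation diagonal in energy, and we do not treat other drives.
\end{enumerate}
\end{remark}

\section{Proof of the heating theorem}\label{sec:main}

Theorem~\ref{thm:eth} is trivial if $\omega$ is bounded below, so from now on $\omega$ is smaller than a suitable constant.

\subsection{Comparison with the free model}
Let $\mathcal F$ be the full Fock space over $\C^3$, with vacuum $\Omega$ and creation operators $\ell_0,\ell_1,\ell_2$. Thus $\ell_i^*\ell_j=\delta_{ij}$ and $\ell_j^*\Omega=0$. The operators $s_j=\ell_j+\ell_j^*$ are free semicircular variables for the vacuum state, which we also denote by $\av\cdot$.

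A \emph{pencil} is an expression $X(W)=X_\circ\otimes I+\sum_jX_j\otimes W_j$ with deterministic matrices $X_\circ,X_j$. It is \emph{admissible} if these matrices have size $O(1/\omega)$ and $\|X_j\|\lesssim1$ for $j=0,1,2$. Its \emph{free model} $X(s)$ is obtained by substituting $s_j$ for $W_j$. The next two statements are derived from \cite{BBH,BH} in Appendix~\ref{app}.

\begin{proposition}\label{prop:comp}
Let $X$ be an admissible Hermitian pencil and $\omega\ge N^{-1/17}$. With very high probability
\begin{equation}\label{spec}
\operatorname{spec}X(W)\subset\operatorname{spec}X(s)+[-N^{-0.16},N^{-0.16}].
\end{equation}
Moreover, for any fixed $\xi>0$ and $N^{-1}\le\zeta\le1$, with $\av\cdot$ applied to each block,
\begin{equation}\label{res}
\bigl\|\Ex\av{(X(W)-\ii\zeta)^{-1}}-\av{(X(s)-\ii\zeta)^{-1}}\bigr\|\lesssim\frac{N^\xi}{\sqrt N\zeta^4}+\frac1{N\omega\zeta^5}.
\end{equation}
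\end{proposition}

\begin{lemma}[Transfer of quadratic inequalities]\label{lem:transfer}
Let $N^{-1/7}\le\eta\le1$. Suppose that $\eta B$ is an admissible Hermitian pencil with $\|B_\circ\|\le N$, and that $X$ is an admissible, possibly rectangular, pencil. If $B(s)\le1+\eta^{-2}X(s)^*X(s)$, then with very high probability
\[
B(W)\le4+2\eta^{-2}X(W)^*X(W).
\]
\end{lemma}

By \eqref{spec} and a grid in $t$, with very high probability
\begin{equation}\label{good}
\max_j\|W_j\|\le3,\qquad\sup_t\|H(t)\|\le3 .
\end{equation}
We work on this event, and we may therefore assume that $f,g\in C_c^\infty(-4,4)$.

\subsection{The Floquet Hamiltonian}
On $L^2(\R;\C^N)$ let $E=\ii\partial_t$ and $K=H-E$. The Fourier transform decomposes this space into a direct integral of fibres $\ell^2(\Z;\C^N)$, indexed by $\epsilon\in[0,\omega)$. In each fibre $E$ is multiplication by $E_n=\epsilon+n\omega$, and $e^{-\ii\omega t}$ is the shift $S$. Hence
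\[
H=\sum_ja_j\otimes W_j,\qquad a_0=\sqrt{1-\alpha^2},\quad a_1=\frac\alpha2(S+S^*),\quad a_2=\frac{\ii\alpha}2(S-S^*).
\]
We allow any $\epsilon\in[-4,4]$, and we use the same letters $H,K$ in the free model, where $\|H\|\le2$. For diagonal $b$ we have
\begin{equation}\label{S}
\sum_ja_jba_j=\cS b,\qquad\cS:=1+\beta\Delta,\qquad\beta:=\alpha^2/2.
\end{equation}
On $\ell^2(\Z)$ we have $0<1-2\alpha^2\le\cS\le1$.

We record two elementary bounds. First, on $L^2(\R;\C^N)$ and in each fibre,
\begin{equation}\label{HE}
\|(f(H)-f(E))\psi\|\lesssim\|K\psi\|+\omega\|\psi\|.
\end{equation}
This follows by Fourier inversion from $e^{\ii tH}-e^{\ii tE}=\ii\int_0^te^{\ii(t-r)H}Ke^{\ii rE}\dd r$ and $\|[K,e^{\ii rE}]\|\lesssim\omega|r|$.

Second, for any $\eta\ge0$ and fixed $k$, in both models,
\begin{equation}\label{ell}
\|1_{|E|\ge6}\psi\|\lesssim\|1_{|E|\ge4}(K-\ii\eta)\psi\|+\omega^k\|\psi\|.
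\end{equation}
Indeed, let $\chi(E)$ be a Lipschitz cutoff supported in $|E|\ge4$, and let $\tilde\chi$ equal one on an $\omega$-neighbourhood of its support. Since $\|H\|\le3$,
\[
\|\chi\psi\|\le\|(K-\ii\eta)\chi\psi\|\le\|\chi(K-\ii\eta)\psi\|+C\omega\|\tilde\chi\psi\|.
\]
Iterating with $k$ nested cutoffs gives \eqref{ell}. Let $\Pi$ be the projection onto $|n|\le11/\omega$. Both $1-\Pi$ and $[K,\Pi]$ involve only sites with $|E_n|\ge6$.

\subsection{The two main estimates}
Set $\|\psi\|_\eta^2:=\|\psi\|^2+\eta^{-2}\|K\psi\|^2$.

\begin{proposition}[Free inequality]\label{prop:free}
In the free model, for $0<\eta\le\omega^2$ and any $\psi\in\ell^2(\Z;\mathcal F)$ with finite support in $\Z$,
\begin{equation}\label{free}
|\av{\psi,(f(E)-\av f_\rho)\psi}|\lesssim\Bigl(\frac{\sqrt\eta}\omega+\omega^{1/5}\Bigr)\|\psi\|_\eta^2 .
\end{equation}
\end{proposition}

\begin{lemma}[Adiabatic estimate]\label{lem:adia}
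With very high probability, $\|A_f(t)-A_f(t')\|\lesssim\omega^{1/5}$ whenever $|t-t'|\le T$.
\end{lemma}

Proposition~\ref{prop:free} is proved in Sections~\ref{sec:free}--\ref{sec:stab}, and Lemma~\ref{lem:adia} in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $\eta\in[\omega^{12/5},\omega^2]$, so that $\eta\ge N^{-1/7}$. Apply Lemma~\ref{lem:transfer} with $X=K\Pi$ and with $B$ the multiple of $\pm(f(E)-\av f_\rho)\Pi$ allowed by \eqref{free}. Take a union bound over dyadic $\eta$ and over a grid of spacing $N^{-2}$ in $\epsilon$. With very high probability, \eqref{free} then holds for the Wigner matrices, for all these $\eta$, all $\epsilon$ and all $\psi=\Pi\psi$.

For a general $\psi$ in the domain of $E$, \eqref{ell} with $k=3$ gives
\[
\|(1-\Pi)\psi\|+\|[K,\Pi]\psi\|\lesssim\|K\psi\|+\omega^3\|\psi\|\lesssim\eta\|\psi\|_\eta .
\]
Hence $\|\Pi\psi\|_\eta\lesssim\|\psi\|_\eta$, and \eqref{free} extends to $\psi$. Integrating over $\epsilon$ and using \eqref{HE}, we obtain \eqref{rule} on $L^2(\R;\C^N)$.

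For a unit vector $v$, let
\[
\psi(t)=\sqrt{2/L}\,\sin\bigl(\pi(t-t_0)/L\bigr)\,1_{[t_0,t_0+L]}(t)\,U(t,0)v.
\]
Then $\|\psi\|=1$ and $\|K\psi\|=\pi/L$. Choosing $\eta\sim\max\{1/L,\omega^{12/5}\}$ in \eqref{rule} proves (i).

If $u$ is an eigenvector of $U(T,0)$, then $t\mapsto\av{u,A_f(t)u}$ is $T$-periodic. By Lemma~\ref{lem:adia} it oscillates by $O(\omega^{1/5})$, so (ii) follows from (i) with $L=\omega^{-12/5}$.
\end{proof}

\section{Proof of the free inequality, Proposition~\ref{prop:free}}\label{sec:free}

\subsection{The Dyson equation}
Set
\[
\kappa:=\omega^{4/5},\qquad d_n:=\kappa+\bigl||E_n|-2\bigr|,\qquad\Lambda:=\{n:|E_n|\le2+3\kappa\}.
\]
For $0<\eta\le\kappa$ let $m=(m_n)$ be a solution, with $y:=\Im m>0$, of
\begin{equation}\label{dyson}
p:=-1/m=E+\ii\eta+\cS m .
\end{equation}
A solution exists by the Schauder--Tychonoff theorem on the set $\{|m_n|\le1/\eta,\ \Im m_n\ge0\}$. Taking imaginary parts gives
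\begin{equation}\label{ward}
\Im p=|p|^2y=\eta+\cS y .
\end{equation}
Since $\cS y\ge(1-\alpha^2)y$, we get $|m|\le\sqrt2$. Consequently $|m_n|\lesssim(1+|E_n|)^{-1}$ and $y_n\lesssim(1+E_n^2)^{-1}$.

\begin{lemma}[Stability]\label{lem:stab}
We have $|m_n-\msc(E_n)|\lesssim\sqrt\kappa$ for all $n$, and $y_n\sim\sqrt{d_n}$ for $n\in\Lambda$.
\end{lemma}

The proof is given in Section~\ref{sec:stab}.

\subsection{A weighted Schwarz inequality}
Let $\Gamma=\sum_ja_j\otimes\ell_j$. Then $H=\Gamma+\Gamma^*$, and $\Gamma^*b\Gamma=\cS b$ for diagonal $b$ by \eqref{S}. So \eqref{dyson} gives the factorisation
\begin{equation}\label{fact}
K-\ii\eta=(\Gamma^*-p)(1+m\Gamma).
\end{equation}
Normalise $\|\psi\|_\eta=1$, and set
\[
\phi=(1+m\Gamma)\psi,\qquad r=(K-\ii\eta)\psi,\qquad\nu_n=\frac{\|\phi_n\|^2}{y_n^2|p_n|^2}.
\]
Then $\|r\|=\eta$ and $p\phi=\Gamma^*\phi-r$. For any positive sequence $h$ and any number $k>0$, the Schwarz inequality gives
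\[
\frac{|p_n|^2\|\phi_n\|^2}{(\cS h)_n+k}\le\frac{\|(\Gamma^*\phi)_n\|^2}{(\cS h)_n}+\frac{\|r_n\|^2}k .
\]
The operator $h^{1/2}\Gamma(\cS h)^{-1/2}$ is an isometry, so $\|(\cS h)^{-1/2}\Gamma^*\phi\|\le\|h^{-1/2}\phi\|$. Summing over $n$, we obtain
\begin{equation}\label{schwarz}
\sum_n\frac{(|p|^2h-\cS h-k)_n}{h_n((\cS h)_n+k)}\,\|\phi_n\|^2\le\frac{\eta^2}k .
\end{equation}
With $h=y$ and $k=\eta/2$, this and \eqref{ward} yield
\begin{equation}\label{mass}
\sum_n\nu_n\le4 .
\end{equation}
The next lemma comes from perturbing this choice of $h$.

\begin{lemma}\label{lem:poisson}
Let $q$ be real and supported in $\Lambda$, with $|q|\lesssim1/d$ and $\sum_ny_nq_n=0$. For all $\lambda>0$ below a small constant,
\begin{equation}\label{qnu}
\Bigl|\sum_nq_n\nu_n\Bigr|\lesssim\lambda\sum_n|q_n|\nu_n+\frac\eta{\lambda\omega^2}.
\end{equation}
\end{lemma}

\begin{proof}
Define $w$ by $w_0=0$ and
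\[
\beta y_ny_{n+1}(w_n-w_{n+1})=\omega^2\sum_{j\le n}y_jq_j .
\]
Subtracting consecutive equations gives $w\,\cS y-\cS(yw)=\omega^2q$. The partial sum on the right vanishes unless $n,n+1\in\Lambda$. In that case, summing from the nearer end of $\Lambda$ and using Lemma~\ref{lem:stab}, it is $O(\omega^{-1}\sqrt{d_n})$. Therefore $|w_n-w_{n+1}|\lesssim\omega d_n^{-1/2}$ on $\Lambda$, and $\|w\|_\infty\lesssim1$.

Use \eqref{schwarz} with $h=y(1+\lambda w)$ and $k=\eta$. By \eqref{ward},
\[
|p|^2h-\cS h-\eta=\lambda(\eta w+\omega^2q),\qquad h(\cS h+\eta)=y^2|p|^2(1+O(\lambda)).
\]
Dividing by $\lambda\omega^2$ and using \eqref{mass} gives the upper bound on $\sum q_n\nu_n$. For the lower bound, replace $q$ by $-q$.
\end{proof}

Define $\phi'=(1+\bar m\Gamma)\psi$ and $\nu'$ in the same way, using the factorisation of $K+\ii\eta$. Then \eqref{mass} and \eqref{qnu} also hold for $\nu'$. Since $p\phi-\bar p\phi'=2\ii(\Im p)\psi$, \eqref{ward} implies
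\begin{equation}\label{psinu}
\|\psi_n\|^2\le\tfrac12(\nu_n+\nu_n').
\end{equation}

\subsection{The edges}
Take $q=1_\Lambda(1/d-c_0)$, with $c_0$ chosen so that $\sum y_nq_n=0$. By Lemma~\ref{lem:stab}, $c_0\sim1$. With $\lambda$ a small constant, \eqref{mass} and \eqref{qnu} give $\sum_\Lambda\nu_n/d_n\lesssim1$, and the same holds for $\nu'$. By \eqref{psinu},
\begin{equation}\label{edge}
\sum_{n\in\Lambda}\|\psi_n\|^2/d_n\lesssim1 .
\end{equation}

To treat the sites outside $\Lambda$, let $\chi(E)$ increase linearly from $0$ at $2+\kappa$ to $1$ at $2+2\kappa$, and be constant elsewhere. Since $\|H\|\le2$,
\[
\kappa\|\chi\psi\|^2\le-\av{\chi\psi,K\chi\psi}=-\Re\av{\chi^2\psi,K\psi}+\tfrac12\av{\psi,[\chi,[\chi,H]]\psi}.
\]
The double commutator has norm $O(\omega^2/\kappa^2)$. It involves only sites of $\Lambda$ with $d_n\sim\kappa$, and these carry mass $O(\kappa)$ by \eqref{edge}. Hence $\|\chi\psi\|^2\lesssim\eta/\kappa+\omega^2/\kappa^2\lesssim\omega^{2/5}$. The same argument applies at negative energies. With $\vartheta:=\omega^{1/5}$, we conclude from this and \eqref{edge} that
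\begin{equation}\label{edgemass}
\sum_{|E_n|\ge2-2\vartheta}\|\psi_n\|^2\lesssim\vartheta .
\end{equation}

\subsection{The bulk}
Now let $\chi$ be a cutoff with Lipschitz constant $1/\vartheta$, equal to $1$ on $|x|\le2-2\vartheta$ and to $0$ on $|x|\ge2-\vartheta$. Set $q=\chi(E)(f(E)-f_0)$, with $f_0$ chosen so that $\sum y_nq_n=0$. By Lemma~\ref{lem:stab}, $f_0=\av f_\rho+O(\vartheta)$. Since $q$ is bounded, \eqref{qnu} with $\lambda=c\sqrt\eta/\omega$ gives
\begin{equation}\label{bulk1}
\Bigl|\sum_nq_n(\nu_n+\nu_n')\Bigr|\lesssim\sqrt\eta/\omega .
\end{equation}

It remains to express the left side through $\psi$. On the support of $q$ we have
\[
|\msc|=1,\qquad\Re\msc=-E/2,\qquad(\Im\msc)^2=1-E^2/4\gtrsim\vartheta .
\]
By Lemma~\ref{lem:stab} and \eqref{mass}, replacing $m$ by $\msc$ in $\phi,\phi',y,p$ changes the sum in \eqref{bulk1} by $O(\sqrt{\kappa/\vartheta})=O(\omega^{3/10})$. With $b:=q/(1-E^2/4)$, the sum becomes
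\[
2\av{\psi,(b+\cS b)\psi}-2\Re\av{\psi,bE\,\Gamma\psi}.
\]
The function $b$ is $O(\vartheta^{-1})$ and has Lipschitz constant $O(\vartheta^{-2})$. Thus $\cS b=b+O(\omega\vartheta^{-2})$, and
\begin{align*}
2\Re\av{\psi,bE\,\Gamma\psi}&=\Re\av{\psi,bE\,H\psi}+O(\omega\vartheta^{-2})\\
&=\av{\psi,bE^2\psi}+O(\omega\vartheta^{-2}+\eta\vartheta^{-1}),
\end{align*}
where we used $H=E+K$ and $\|K\psi\|\le\eta$. Since $b(4-E^2)=4q$, we have shown that
\[
\sum_nq_n(\nu_n+\nu_n')=4\av{\psi,q\psi}+O(\omega^{3/10}).
\]
Together with \eqref{bulk1} and \eqref{edgemass}, this proves Proposition~\ref{prop:free}.\qed

\section{Proof of the stability estimate, Lemma~\ref{lem:stab}}\label{sec:stab}

\subsection{An approximate solution}
We smooth out the edges of $\msc$ on the scale $\kappa$. Let
\[
\sigma(x)=\frac{\kappa^3}{\kappa^2+(x^2-4)^2},\qquad z(x)=x+\ii\eta+\ii\sigma(x),\qquad\tilde m_n=\msc(z(E_n)),
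\]
and $\tilde p=-1/\tilde m=z+\tilde m$. With $d=\kappa+||x|-2|$ we have
\[
|z\pm2|\gtrsim d,\qquad\sigma\lesssim\kappa^3d^{-2},\qquad|z'|\lesssim1,\qquad|z''|\lesssim d^{-1}.
\]
It follows that $|\Delta\tilde m|\lesssim\omega^2d^{-3/2}$. The difference $\delta=m-\tilde m$ satisfies $p-\tilde p=p\tilde p\delta$, and therefore
\begin{equation}\label{diffeq}
(p\tilde p-\cS)\delta=R,\qquad R:=\beta\Delta\tilde m-\ii\sigma(E).
\end{equation}
Since $\kappa^{5/2}=\omega^2$, we have $|R|\lesssim\omega^2d^{-3/2}$ and
\begin{equation}\label{Rnorm}
\|d^{-1/4}R\|^2\lesssim\omega^3\kappa^{-5/2}=\omega .
\end{equation}
Also $\delta_n=O(E_n^{-2})$ as $|n|\to\infty$, so all sums below converge.

\subsection{Coercivity}
We compare the quadratic form of $p\tilde p-\cS$ with
\[
Q(v):=\|\nabla v\|^2+\|d^{1/4}v\|^2
\]
in three overlapping regions. Let $\theta,\tilde\theta\in(0,\pi)$ be the arguments of $p,\tilde p$.

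\emph{The region $E\ge1.9$.} By \eqref{ward} we have $\cS y\le|p|^2y$, so the Schur test gives $\cS\le|p|^2$ as quadratic forms. The square root is operator monotone and $\cS\ge1-2\alpha^2>0$. Hence
\begin{equation}\label{loewner}
|p|-\cS\ge\sqrt{\cS}-\cS\ge c(1-\cS)=c\beta\nabla^*\nabla .
\end{equation}
From $|p-E-\ii\eta|\le\sqrt2$ we get $\theta\le\arcsin(\sqrt2/1.9)+o(1)<50^\circ$ as $\omega\to0$. From $\tilde p+1/\tilde p=z$ we get $\tilde\theta\le\arccos(0.95)+o(1)<20^\circ$. On $[0,70^\circ]$ we have $\cos t+\sin t\ge1+ct$. Moreover $|\tilde p|\ge1$, $|\tilde p-1|^2=|\tilde p||z-2|\gtrsim d$ and $|p|\ge1/\sqrt2$. Therefore
\[
(\Re+\Im)(p\tilde p)\ge|p||\tilde p|(1+c\tilde\theta)\ge|p|\bigl(1+c'|\tilde p-1|\bigr)\ge|p|+c''\sqrt d .
\]
Combining this with \eqref{loewner}, for $v$ supported in the region,
\[
(\Re+\Im)\av{v,(p\tilde p-\cS)v}\gtrsim Q(v).
\]

\emph{The region $E\le-1.9$.} The same argument applies with $\Re-\Im$.

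\emph{The region $|E|\le1.95$.} Here $\sin\tilde\theta\gtrsim1$, $|\nabla\tilde\theta|\lesssim\omega$ and $\Im(e^{-\ii\tilde\theta}p\tilde p)=|\tilde p|\Im p\ge0$. The diagonal entry of $\cS$ exceeds the sum of the other entries in its row by $1-2\alpha^2$. So for $v$ supported in the region,
\[
\Im\av{v,e^{-\ii\tilde\theta}(p\tilde p-\cS)v}\ge(1-2\alpha^2)\sum_n\sin\tilde\theta_n|v_n|^2-C\omega\|v\|^2\gtrsim Q(v).
\]

Choose a smooth partition of unity $\chi_1(E)+\chi_2(E)+\chi_3(E)=1$ subordinate to these regions, and apply the three bounds to $v=\chi_j\delta$. The commutators $[\cS,\chi_j]$ are $O(\omega)$ and are supported where $d\sim1$. Thus \eqref{diffeq} gives
\[
Q(\delta)\lesssim\sum_jQ(\chi_j\delta)\lesssim Q(\delta)^{1/2}\|d^{-1/4}R\|+\omega Q(\delta).
\]
By \eqref{Rnorm}, $Q(\delta)\lesssim\omega$. Hence
\[
\|\delta\|_\infty^2\le2\|\delta\|\,\|\nabla\delta\|\lesssim\kappa^{-1/4}Q(\delta)\lesssim\kappa .
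\]
Since $\msc$ is $\frac12$-H\"older, $|\tilde m_n-\msc(E_n)|\lesssim\sqrt\kappa$, and the first claim follows.

\subsection{The lower bound on $y$}
The first claim gives $y\lesssim\sqrt d$ on $\Lambda$. It also gives $y\gtrsim\sqrt d$ for $|E|\le2-C_1\kappa$, if $C_1$ is a large constant.

Let $n_0$ be the last site with $E_{n_0}\le2-C_1\kappa$, and $n_1$ the last site with $E_{n_1}\le2+4\kappa$. Then $n_1-n_0\sim\kappa/\omega=\kappa^{-1/4}$. On $[n_0,n_1]$ we have $|p|^2=1+O(\sqrt\kappa)$, so \eqref{ward} implies
\[
\Delta y\le2(\cosh\gamma-1)\,y\qquad\text{for some }\gamma\sim\kappa^{1/4}.
\]
As $y_{n_1}>0$, the maximum principle gives
\[
y_n\ge y_{n_0}\frac{\sinh\gamma(n_1-n)}{\sinh\gamma(n_1-n_0)},\qquad n_0\le n\le n_1.
\]
The right side is $\gtrsim\sqrt\kappa$ as long as $E_n\le2+3\kappa$. The left edge is treated in the same way.\qed

\section{Proof of Theorem~\ref{thm:diff}}

Define
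\[
C_{g,f}(t):=\frac1T\int_0^T\av{A_g(t')A_f(t'+t)}\dd t' .
\]
Fix $\mu>0$ and let $\eta=\mu\omega^2/2$. The main part of the proof is to show that
\begin{equation}\label{abel}
2\eta\int_0^\infty e^{-2\eta t}\,\Ex C_{g,f}(t)\dd t\longrightarrow\int gu_\mu\rho\dd x,\qquad u_\mu:=\mu(\mu-\cL)^{-1}f .
\end{equation}
By bilinearity we may take $f,g$ real. All quantities in \eqref{abel} are bounded, so the complement of \eqref{good} is negligible.

\subsection{Reduction to two resolvents}
In the fibre $\epsilon=x$, let $G=(K-\ii\eta)^{-1}$ and $\Theta_x[B]:=2\eta\av{(G^*BG)_{00}}$. Identify the fibre with the functions $\sum_ne^{-\ii E_nt}\psi_n$, normed by the mean square over one period. Then $G$ maps $e^{-\ii xt}v$ to
\[
\ii e^{-\ii xt}\int_0^\infty e^{(\ii x-\eta)r}U(t,t-r)v\dd r .
\]
With $\check g(r)=(2\pi)^{-1}\int g(x)e^{\ii xr}\dd x$, it follows that $(2\pi)^{-1}\int g(x)\Theta_x[f(H)]\dd x$ equals
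\[
\frac{2\eta}T\int_0^T\!\!\iint_{r,r'\ge0}e^{-\eta(r+r')}\check g(r-r')\av{U(t,t-r')^*f(H(t))U(t,t-r)}\dd r\dd r'\dd t .
\]
We have $U(t,t-r')^*=e^{-\ii(r-r')H(t-r)}U(t,t-r)^*+O(\omega|r-r'|^2)$. Since $\check g$ decays rapidly, replacing $e^{-\eta(r+r')}1_{r'\ge0}$ by $e^{-2\eta r}$ costs $O(\eta)$. The $r'$-integral then produces $g(H(t-r))$. Hence
\begin{equation}\label{theta}
\frac1{2\pi}\int g(x)\Theta_x[f(H)]\dd x=2\eta\int_0^\infty e^{-2\eta t}C_{g,f}(t)\dd t+O(\omega).
\end{equation}
By \eqref{HE} and $\|KG\|\le1$,
\[
|\Theta_x[f(H)]-\Theta_x[f(E)]|\lesssim\sqrt{\eta\Theta_x[1]}+\omega\Theta_x[1].
\]
Here $\Theta_x[1]=2\Im\av{G_{00}}$, and $\av{G_{00}}$ is the Stieltjes transform of a probability measure at $x+\ii\eta$. So $\int\Theta_x[1]\dd x=2\pi$, and \eqref{theta} remains true with $f(E)$ in place of $f(H)$.

\subsection{Passage to the free model}
Let $|x|<4$, $K_\Pi=\Pi K\Pi$ and $G_\Pi=(K_\Pi-\ii\eta)^{-1}$ on the range of $\Pi$. By \eqref{ell}, on vectors supported at $n=0$ the operators $G$ and $G_\Pi$ differ by an arbitrary power of $\omega$, in both models. The admissible Hermitian pencil
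\[
Y=\begin{pmatrix}-\eta f(E)\Pi&K_\Pi+\ii\eta\\K_\Pi-\ii\eta&0\end{pmatrix}
\]
satisfies $\|Y^{-1}\|\lesssim1/\eta$ in both models, and the lower right block of $Y^{-1}$ is $\eta G_\Pi^*f(E)G_\Pi$.

Put $\zeta=\eta^{21/20}$. There are absolute constants $c_k$ such that
\[
\frac1\lambda\Bigl(1-\prod_{k=1}^{40}\frac{-\ii k\zeta}{\lambda-\ii k\zeta}\Bigr)=\sum_{k=1}^{40}\frac{c_k}{\lambda-\ii k\zeta}.
\]
For real $|\lambda|\gtrsim\eta$ this differs from $1/\lambda$ by $O(\zeta^{40}\eta^{-41})=O(\eta)$. We apply \eqref{res} to each summand. As $\zeta\gtrsim N^{-21/170}$, the error is $O(N^{\xi-1/170})$. Thus $\Ex\Theta_x[f(E)]$ differs from its free counterpart by $o(1)$, uniformly in $|x|<4$.

\subsection{The diffusive limit}
Let $e_0$ be the coordinate vector at $n=0$. By \eqref{fact} and $\Gamma^*(e_0\otimes\Omega)=0$, in the free model
\[
G(e_0\otimes\Omega)=\sum_{k\ge0}(-m\Gamma)^km\,(e_0\otimes\Omega).
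\]
The terms lie in different levels of the Fock space, and the series converges because $\eta\sum_k(|m|^2\cS)^k|m|^2\le y$ by \eqref{ward}. Consequently $\Theta_x[f(E)]=2y_0u_0$, where
\[
yu:=\eta\sum_{k\ge0}(|m|^2\cS)^k\bigl(|m|^2f(E)\bigr),\qquad\|u\|_\infty\le\|f\|_\infty .
\]
The sequence $yu$ solves $(|p|^2-\cS)(yu)=\eta f(E)$. By \eqref{ward} this reads
\begin{equation}\label{walk}
\eta y_n(u_n-f(E_n))+\beta\sum_\pm y_ny_{n\pm1}(u_n-u_{n\pm1})=0 .
\end{equation}
Multiplying by $u_n$ and summing gives $\sum y_ny_{n+1}|\nabla u_n|^2\lesssim\eta\sum y_n\lesssim\omega$.

By Lemma~\ref{lem:stab}, $y_n-\pi\rho(E_n)\to0$ uniformly. The piecewise linear interpolations of $E_n\mapsto u_n$ are therefore bounded in $L^\infty$ and in $H^1_{\mathrm{loc}}(-2,2)$. Testing \eqref{walk} against smooth functions shows that every limit point is a bounded weak solution of
\begin{equation}\label{ode}
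\mu\rho(u-f)=\pi\alpha^2(\rho^2u')'\qquad\text{in }(-2,2).
\end{equation}
The function $u_\mu$ is one such solution, since the form defining $\cL$ is Markovian. If $v$ is the difference of two bounded solutions, testing with $\chi^2v$ gives
\[
\mu\int\rho\chi^2v^2\le\pi\alpha^2\|v\|_\infty^2\int\rho^2(\chi')^2
\]
for compactly supported Lipschitz $\chi$. Since $\int\rho^{-2}$ diverges at both edges, there are cutoffs $\chi\to1$ for which the right side tends to zero. So $v=0$.

We conclude that $y_0u_0\to\pi\rho(x)u_\mu(x)$ for $|x|<2$, while $y_0u_0\to0$ for $|x|\ge2$. Bounded convergence and \eqref{theta} prove \eqref{abel}.

\subsection{Removal of the averages}
Let $f$ be complex. The function $t'\mapsto\av{A_f(t')^*A_f(t'+t)}$ is $T$-periodic, so $C_{\bar f,f}(t)$ is its long-time average and is positive definite in $t$. Hence $\tau\mapsto\Ex C_{\bar f,f}(\tau/\omega^2)$ is the Fourier transform of a positive measure. Its total mass tends to $\av{|f|^2}_\rho$ by Wigner's theorem.

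By \eqref{abel}, the Stieltjes transforms of these measures converge on an imaginary half-axis. The limit belongs to the measure with Fourier transform $\av{\bar f\,e^{|\tau|\cL}f}_\rho$, which has the same total mass. So the measures converge weakly, and their Fourier transforms converge pointwise. By polarisation,
\[
\Ex C_{g,f}(\tau/\omega^2)\to\av{g\,e^{\tau\cL}f}_\rho .
\]
By Lemma~\ref{lem:adia}, $C_{g,f}(t)=\av{g(H(0))A_f(t)}+O(\omega^{1/5})$ with very high probability. This gives convergence of the expectation in Theorem~\ref{thm:diff}.

Finally, replace one entry $w$ of some $W_j$ by an independent copy $w'$. By Duhamel's formula in trace norm, $\av{g(H(0))A_f(t)}$ changes by $O((1+t)|w-w'|/N)$. The Efron--Stein inequality bounds its variance by $C(1+t)^2/N$, which tends to zero for $t=\tau/\omega^2$.\qed

\appendix
\section{Additional proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
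We first state the results that we use. Let $X=\Ex X+\sum_iZ_i$ be an $n\times n$ Hermitian matrix, where the $Z_i$ are independent, centred, Hermitian and satisfy $\|Z_i\|\le R$. Let $\sigma^2=\|\Ex(X-\Ex X)^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $X$. Let $X^{\mathrm G}$ and $X_{\mathrm{free}}$ be the Gaussian and semicircular matrices with the same mean and covariance.

By \cite[Theorem 2.6]{BH} and \cite[Theorem 2.1]{BBH}, with probability at least $1-(n+1)e^{-t}$ the spectrum of $X$ lies within distance
\[
C\bigl((v\sigma)^{1/2}(\log n)^{3/4}+vt^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\bigr)
\]
of that of $X_{\mathrm{free}}$. By the resolvent universality theorem of \cite[Section 2.2]{BH} and by \cite[Theorem 2.8]{BBH},
\begin{align*}
\|\Ex(X-\ii\zeta)^{-1}-\Ex(X^{\mathrm G}-\ii\zeta)^{-1}\|&\le C(R\sigma^2+R^3\log n)\zeta^{-4},\\
\|\Ex(X^{\mathrm G}-\ii\zeta)^{-1}-\av{(X_{\mathrm{free}}-\ii\zeta)^{-1}}\|&\le v^2\sigma^2\zeta^{-5},
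\end{align*}
where the trace of the semicircular algebra is applied entrywise.

Truncate the entries of the $W_j$ at $N^{-1/2+\xi}$, recentre them and restore their variances. With very high probability this changes each $W_j$ by less than any fixed power of $1/N$, which is harmless. For an admissible pencil we then have
\[
\sigma\lesssim1,\qquad v^2\lesssim(N\omega)^{-1},\qquad R\lesssim N^{-1/2+\xi}.
\]
Because $\Ex W_j^2=I$, the semicircular matrices associated with $W_0,W_1,W_2$ form a standard free semicircular family for the normalised trace. This trace is faithful, so $X_{\mathrm{free}}$ has the same spectrum and the same block traces as $X(s)$. Taking $t=(\log N)^2$ and $\xi$ small gives \eqref{spec}, and the resolvent bounds give \eqref{res}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
For $r\in[0,1]$ consider the admissible pencil
\[
Y_r=\begin{pmatrix}\eta(2-rB/2)&X^*\\X&-\eta\end{pmatrix}.
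\]
For $|\lambda|\le\eta/2$, the Schur complement of $Y_r(s)-\lambda$ is
\[
\eta(2-rB/2)-\lambda+\frac{X^*X}{\eta+\lambda}\ge\eta+\Bigl(\frac23-\frac12\Bigr)\frac{X^*X}\eta\ge\eta .
\]
So $Y_r(s)$ has no spectrum in $[-\eta/2,\eta/2]$. By \eqref{spec} and a grid in $r$, with very high probability $Y_r(W)$ is invertible for all $r\in[0,1]$. Its Schur complement $\eta(2-rB/2)+X^*X/\eta$ is then invertible for all $r$. It is positive at $r=0$, and hence also at $r=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adia}]
As in adiabatic theorems without a gap \cite{AE}, we solve a commutator equation approximately. Write $\partial_tH=\omega V$ and $\delta=\omega^{2/5}$, and fix $t$.

In the free model $V=\ell+\ell^*$, where $\ell$ creates a vector of length $\alpha$ orthogonal to the one defining $H(t)$. Hence $\ell^*h(H)\ell=\alpha^2\av h_\rho$ for bounded continuous $h$. In particular $\|\ell^*(H-x-\ii\delta)^{-1}\|^2\le1/\delta$ for real $x$, and so
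\[
|\av{\psi,V\psi}|\le2\delta^{-1/2}\|\psi\|\,\|(H-x-\ii\delta)\psi\| .
\]
It follows that
\begin{equation}\label{Vbound}
\pm V\le C\sqrt\delta\,\bigl(1+(H-x)^2/\delta^2\bigr).
\end{equation}
By Lemma~\ref{lem:transfer} and a grid argument, with very high probability \eqref{Vbound} holds for the Wigner matrices, for all $t$ and all $|x|\le4$.

Choose a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and let
\[
\chi_x=\chi\bigl((H-x)/\delta\bigr),\qquad Z=\delta^{-1}\int\chi_xV\chi_x\dd x .
\]
Then \eqref{Vbound} gives $\|Z\|\lesssim\sqrt\delta$. Put $V_r=e^{\ii rH}Ve^{-\ii rH}$. By Fourier inversion, $Z=\int k(r)V_{r/\delta}\dd r$ for a Schwartz function $k$ with $\int k=1$. Thus
\[
V=Z-\ii[H,Y],\qquad Y:=\int k(r)\int_0^{r/\delta}V_{r'}\dd r'\dd r ,
\]
where $\|Y\|\lesssim\delta^{-1}$ and $\|\partial_tY\|\lesssim\omega\delta^{-2}$.

Let $\cD$ be the derivative of the map $H\mapsto f(H)$. Its Duhamel representation shows that $\cD$ commutes with $[H,\cdot]$, and that $\|\cD\|\lesssim1$ and $\|\partial_t\cD\|\lesssim\omega$ with respect to the operator norm. Therefore, with $U=U(t,0)$,
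\[
\partial_t\bigl[U^*(f(H)+\omega\cD Y)U\bigr]=U^*\bigl(\omega\cD Z+\omega\,\partial_t(\cD Y)\bigr)U .
\]
Integrating over a time at most $T$, we find that $A_f$ changes by $O(\omega/\delta+\sqrt\delta+\omega/\delta^2)=O(\omega^{1/5})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, \emph{A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems}, Comm. Math. Phys. 354 (2017).
\bibitem{AEK} O. Ajanki, L. Erd\H os, T. Kr\"uger, \emph{Quadratic vector equations on complex upper half-plane}, Mem. Amer. Math. Soc. 261 (2019).
\bibitem{AS} N. Anantharaman, M. Sabri, \emph{Quantum ergodicity on graphs: from spectral to spatial delocalization}, Ann. of Math. 189 (2019).
\bibitem{AE} J. E. Avron, A. Elgart, \emph{Adiabatic theorem without a gap condition}, Comm. Math. Phys. 203 (1999).
\bibitem{BBH} A. S. Bandeira, M. T. Boedihardjo, R. van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023), arXiv:2108.06312.
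\bibitem{BSK} D. M. Basko, M. A. Skvortsov, V. E. Kravtsov, \emph{Dynamic localization in quantum dots: analytical theory}, Phys. Rev. Lett. 90 (2003).
\bibitem{BLS} C. Bordenave, C. Letrouit, M. Sabri, \emph{Quantum mixing on large Schreier graphs}, arXiv:2601.14182.
\bibitem{BH} T. Brailovskaya, R. van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. 34 (2024), arXiv:2201.05142.
\bibitem{CES1} G. Cipolloni, L. Erd\H os, D. Schr\"oder, \emph{Eigenstate thermalization hypothesis for Wigner matrices}, Comm. Math. Phys. 388 (2021).
\bibitem{CES2} G. Cipolloni, L. Erd\H os, D. Schr\"oder, \emph{Optimal multi-resolvent local laws for Wigner matrices}, Electron. J. Probab. 27 (2022).
\bibitem{DR} L. D'Alessio, M. Rigol, \emph{Long-time behavior of isolated periodically driven interacting lattice systems}, Phys. Rev. X 4 (2014).
\bibitem{How} J. S. Howland, \emph{Stationary scattering theory for time-dependent Hamiltonians}, Math. Ann. 207 (1974).
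\bibitem{LDM} A. Lazarides, A. Das, R. Moessner, \emph{Equilibrium states of generic quantum systems subject to periodic driving}, Phys. Rev. E 90 (2014).
\bibitem{Leh} F. Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. 121 (1999).
\bibitem{MIKU} T. Mori, T. N. Ikeda, E. Kaminishi, M. Ueda, \emph{Thermalization and prethermalization in isolated quantum systems: a theoretical overview}, J. Phys. B 51 (2018).
\bibitem{MKS} T. Mori, T. Kuwahara, K. Saito, \emph{Rigorous bound on energy absorption and generic relaxation in periodically driven quantum systems}, Phys. Rev. Lett. 116 (2016).
\bibitem{Ott} E. Ott, \emph{Goodness of ergodic adiabatic invariants}, Phys. Rev. Lett. 42 (1979).
\bibitem{PCPA} P. Ponte, A. Chandran, Z. Papi\'c, D. A. Abanin, \emph{Periodically driven ergodic and many-body localized quantum systems}, Ann. Physics 353 (2015).
\bibitem{SBK} M. A. Skvortsov, D. M. Basko, V. E. Kravtsov, \emph{Energy absorption in time-dependent unitary random matrix ensembles: dynamic vs Anderson localization}, arXiv:cond-mat/0404632.
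\bibitem{Wil} M. Wilkinson, \emph{Statistical aspects of dissipation by Landau--Zener transitions}, J. Phys. A 21 (1988).
\bibitem{WA} M. Wilkinson, E. J. Austin, \emph{Dynamics of a generic quantum system under a periodic perturbation}, Phys. Rev. A 46 (1992).
\bibitem{YY} H.-T. Yau, J. Yin, \emph{Delocalization of one-dimensional random band matrices}, arXiv:2501.01718.
\end{thebibliography}

\end{document}
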